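\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\sign}{sign}
\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\AVG}{\mathit{AVG}}
\newcommand{\OPT}{\mathit{OPT}}

\begin{document}

\title{Optimal Parameterized Algorithms for Constraint Satisfaction Problems Above Average with Global Cardinality Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a constraint satisfaction problem (CSP) of fixed arity $d\ge2$ over a fixed finite domain. A global cardinality constraint prescribes the fraction of the variables that take each value. Let $p$ be the smallest of these fractions, and let $\AVG$ be the mean number of satisfied constraints over all valid assignments. Chen and Zhou showed that, for the Boolean domain and $p=\Omega(1)$, the problem of satisfying $\AVG+t$ constraints has a kernel on $O(t^2)$ variables and can be solved in time $2^{O(t^2)}$ plus a polynomial.

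We give a kernel on $O(t/p^d)$ variables and a deterministic algorithm that runs in time $2^{O(t\,p^{1-d}\log(1/p))}$ plus a polynomial. Both results hold for every finite domain and every $p$, which may tend to $0$ with the number of variables. Both are tight in $t$ and $p$ simultaneously: the objective of a no-instance can depend on $\Omega(t/p^d)$ variables, and under the Exponential Time Hypothesis the exponent is optimal up to a constant factor for every choice of the fractions.
\end{abstract}

\section{Introduction}
An instance $\I$ of a $d$-ary constraint satisfaction problem (CSP) has $n$ variables over a domain $\{0,\dots,q-1\}$ and a list of constraints, each of which inspects at most $d$ variables. The objective is the number of satisfied constraints. {\sc MaxCut} ($d=q=2$) and {\sc Max3SAT} ($d=3$, $q=2$) are the standard examples. Throughout the paper $d,q\ge2$ are fixed, and hidden constants and polynomials depend on $d$ and $q$ only.

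\paragraph{CSPs above average.}
For some CSPs it is NP-hard to improve on the approximation ratio of a uniformly random assignment \cite{Hastad}. This motivates asking for an additive improvement $t$ over the mean, with $t$ as the parameter. For Boolean CSPs, Alon, Gutin, Kim, Szeider and Yeo \cite{AGKSY} obtained a kernel on $O(t^2)$ variables by the fourth moment method. Kim and Williams \cite{KW} and Crowston et al.\ \cite{CFG} reduced the number of variables to $O(t)$. The resulting exponent $O(t)$ in the running time is optimal under the Exponential Time Hypothesis (ETH).

\paragraph{CSPs with a global cardinality constraint.}
Now call an assignment \emph{valid} if it uses each value $a$ exactly $k_a=p_an\ge1$ times, and put $p=\min_ap_a$. Let $\AVG$ and $\OPT$ be the mean and the maximum of the objective over valid assignments. The question is whether $\OPT\ge\AVG+t$.

For {\sc MaxBisection} above the weaker baseline of half the edges, Gutin and Yeo \cite{GY} proved fixed-parameter tractability, and Mnich and Zenklusen \cite{MZ} found a kernel with linearly many vertices. The general Boolean problem was studied by Chen and Zhou \cite{CZ}. As in their work, a \emph{kernel} will mean a set of variables whose values determine the objective on valid assignments. For $p$ bounded below by a constant, their algorithm either certifies $\OPT\ge\AVG+t$ or finds a kernel on $O_p(t^2)$ variables, where the stated constant grows like $p^{-6d}$. This gives running time $2^{O_p(t^2)}+n^{O(d)}$. To our knowledge these are the best published bounds for general CSPs.

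\subsection{Our results}
We make the dependence on $t$ linear, and we remove the restrictions on $p$ and on the domain.

\begin{theorem}[Theorems~\ref{thm:kernel} and~\ref{thm:alg}]\label{thm:main}
Given a $d$-ary instance $\I$, any global cardinality constraint, and an integer $t\ge1$, one can deterministically
\begin{enumerate}
\item find, in polynomial time, either a valid assignment of value at least $\AVG+t$ or a kernel on $O(t/p^d)$ variables;
\item find a valid assignment of value at least $\min\{\OPT,\AVG+t\}$ in time
\[
2^{O(t\,p^{1-d}\log(1/p))}+\poly(|\I|).
\]
\end{enumerate}
\end{theorem}

In the setting of \cite{CZ}, this is a kernel on $O(t)$ variables and running time $2^{O(t)}+\poly(|\I|)$. For small $p$, the second part is much faster than exhaustive search over the kernel. Neither dependence on $p$ can be improved.

\begin{theorem}[Informal version of Theorem~\ref{thm:lower}]
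For every $d\ge2$ and all positive rational fractions $p_0,\dots,p_{q-1}$, the kernel size in Theorem~\ref{thm:main} is optimal up to a factor depending only on $d$ and $q$. Under ETH, so is the exponent of the running time. If $p$ is part of the input, the problem is NP-hard already for $t=1$.
\end{theorem}

\paragraph{Related work on low-degree functions.}
The first part of Theorem~\ref{thm:main} is a junta theorem under a one-sided hypothesis, namely that the maximum is close to the mean. Filmus and Ihringer \cite{FI} proved a junta theorem for Boolean-valued low-degree functions on the slice. In Section~\ref{sec:sparse} we use their device of a maximal matching of influential pairs, which they attribute to Wimmer. The conclusion of that section is in the spirit of the sparse juntas of Dinur, Filmus and Harsha \cite{DFH}. Lowering the degree by exchanging two coordinates is the inductive step in the Schwartz--Zippel lemmas of Amireddy et al.\ for slices \cite[Lemma 5.1.6]{ABPSS} and multislices \cite[Theorem 5.10]{ABSS}. Lemmas~\ref{lem:extend} and~\ref{lem:norm} below are variants of their argument.

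\subsection{Techniques and proof overview}
The proof in \cite{CZ} gains one standard deviation over the mean. A function of $\kappa$ variables can have standard deviation $O(\sqrt\kappa)$, so that approach leads to quadratic bounds. We construct good assignments directly.

\paragraph{A weighted greedy cover.}
Let $0$ be the most frequent value. A \emph{move} transfers a non-zero value to a variable that currently holds $0$, so it preserves validity. We run the greedy procedure of Kim and Williams \cite{KW} with iterated differences along moves in place of monomials. It produces a set $V$ of literals ``$x_i=a$'' such that moves avoiding $V$ do not affect the objective. It also produces an assignment that beats the mean by $\Omega(p^{d-1}w(V))$, where $w(V)$ is the expected number of literals of $V$ that a random valid assignment satisfies. Thus we may assume $w(V)\le R$ for some $R=\Theta(t/p^{d-1})$. Then $|V|\le R/p$, which gives the kernel.

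\paragraph{Short witnesses.}
The main step towards the optimal running time is to show that some good assignment satisfies only $O(R)$ literals of $V$. There are just $(1/p)^{O(R)}$ such sets of literals to try. Let $y$ be a good assignment that satisfies as few literals of $V$ as possible. Each of these literals is strictly profitable at $y$. If there are many, we use them to improve a \emph{random} assignment by $\Omega(p^{d-1})$ apiece in expectation, which contradicts the choice of $y$.

If the derivative at a literal is non-zero with probability $\Omega(p^{d-2})$, this gain comes from the bound of Kim and Williams on a subcube. Otherwise we show that the derivative is a sparse homogeneous polynomial. We then insert the literal whenever the random assignment happens to contain a profitable monomial of $y$. The insertions are made with suitable probabilities, in increasing order of probability, so that their interactions cancel at most half of the gain.

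\subsection{Organization}
Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:der} develops derivatives and covers. The kernel is constructed in Section~\ref{sec:kernel}. Section~\ref{sec:sparse} describes the low-degree functions that are rarely non-zero, and Section~\ref{sec:alg} uses this description to obtain the algorithm. The lower bounds are in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:pre}
We write $[n]=\{1,\dots,n\}$ and $(k)_r=k(k-1)\cdots(k-r+1)$. Logarithms are to base $2$ unless a base is shown.

\subsection{Low-degree functions on the Boolean cube}
We need two standard facts about a function $F:\{\pm1\}^N\to\mathbb R$ of degree at most $d$ (see \cite{OD}). If $F\not\equiv0$, then $F$ is non-zero on at least a $2^{-d}$ fraction of the cube. If $F$ is integer-valued, then its Fourier coefficients are multiples of $2^{-d}$. We also need the following lemma, whose proof we recall because Section~\ref{sec:kernel} is modelled on it.

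\begin{lemma}[Kim and Williams \cite{KW}]\label{lem:KW}
If $F:\{\pm1\}^N\to\mathbb Z$ has degree at most $d$ and has $\rho$ relevant variables, then $\max F\ge\E F+2^{-d}\rho/\binom{d+1}{2}$.
\end{lemma}
\begin{proof}
Start with $C=\emptyset$. For $r=d,\dots,1$, choose a maximal family $\mathcal F_r$ of sets $S$ with $\hat F(S)\ne0$ such that the sets $S\setminus C$ have size $r$ and are pairwise disjoint, and add their elements to $C$. At the start of round $r$, every $S$ with $\hat F(S)\neq 0$ has $|S\setminus C|\le r$. Hence $\sum_rr|\mathcal F_r|=\rho$, and some $r$ has $|\mathcal F_r|\ge\rho/\binom{d+1}2$.

Choose $z$ uniformly subject to $\prod_{i\in S}z_i=\sign\hat F(S)$ for all $S\in\mathcal F_r$. The symmetric difference of two or more members of $\mathcal F_r$ has more than $r$ elements outside the set $C$ at the start of round $r$, so its Fourier coefficient is zero. Therefore $\E_zF(z)=\hat F(\emptyset)+\sum_{S\in\mathcal F_r}|\hat F(S)|$.
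\end{proof}

\subsection{Distributions conditioned on global cardinality constraints}
The set $\X$ of valid assignments is called a \emph{multislice}. Probabilities and expectations on a multislice refer to the uniform distribution.

\begin{fact}\label{fact:prob}
Prescribe values $b_1,\dots,b_r$ to $r$ distinct variables, using each value $a$ at most $k_a$ times. This event has probability between $\prod_j(p_{b_j}/e)$ and $\prod_j(ep_{b_j})$. If $r\le n/2$, then conditioned on the event, any other variable takes value $b$ with probability at most $2p_b$.
\end{fact}
Indeed, if $a$ is used $r_a$ times, the probability is $\prod_a(k_a)_{r_a}/(n)_r$, and $(k/e)^r\le(k)_r\le k^r$ for $r\le k$. The conditional probability is at most $k_b/(n-r)$.

A \emph{literal} is a pair $(i,a)$ with $i\in[n]$ and $a\ne0$. We identify an assignment $x$ with its set of literals $\{(i,x_i):x_i\ne0\}$. For a set $V$ of literals, $\var(V)$ is the set of variables that occur in $V$, and the \emph{weight} of $V$ is
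\[
w(V)=\E|x\cap V|=\sum_{(i,a)\in V}p_a\ \ge\ p|V|.
\]
Fact~\ref{fact:prob} and a union bound over the $s$-subsets of $V$ give, for every integer $s\ge1$,
\begin{equation}\label{eq:tail}
\Pr[\,|x\cap V|\ge s\,]\le (e\,w(V))^s/s!\le(e^2w(V)/s)^s.
\end{equation}

A function $h$ on $\X$ has \emph{degree at most $r$} if it is a sum of functions of at most $r$ variables each. As in \cite{CZ}, matchings let us pass to Boolean cubes. Let $M$ be a set of disjoint pairs of variables. For $z\in\{\pm1\}^M$, let $x^z$ be obtained from $x$ by exchanging the two values in each pair where $z$ is $-1$. Then $z\mapsto h(x^z)$ has degree at most $r$, and $x^z$ is uniform on $\X$ when $x$ and $z$ are independent and uniform.

\subsection{CSPs with a global cardinality constraint}
We write $f:\X\to\mathbb Z$ for the objective of $\I$, so $\AVG=\E f$ and $\OPT=\max f$. Constraints may carry integer weights written in binary, and $|\I|\ge n$ is the length of the input. The function $f$ has degree at most $d$. We name the values so that $k_0$ is the largest count. Thus $p_0\ge1/q$ and $p\le1/2$.

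Suppose that $\Phi$ is an explicit sum of polynomially many functions of $O(1)$ variables each. The expectation of $\Phi$ conditioned on any partial assignment can be computed exactly in polynomial time. So in polynomial time we can find $x\in\X$ with $\Phi(x)\ge\E\Phi$, by the method of conditional expectations. We can also test whether $\Phi$ vanishes on $\X$, by computing $\E\Phi^2$.

\section{Derivatives and covers}\label{sec:der}
A \emph{move} is a triple $\tau=(i,j,a)$ with $i\ne j$ and $a\ne0$. Its literals are $(i,a)$ and $(j,a)$. Let $\sigma_\tau(x)$ be $1$ if $(x_i,x_j)=(a,0)$, be $-1$ if $(x_i,x_j)=(0,a)$, and be $0$ otherwise. When $\sigma_\tau(x)\ne0$, \emph{applying} $\tau$ exchanges $x_i$ and $x_j$. If some variable holds $0$, any exchange of two values can be carried out by at most three moves. Define
\[
\partial_\tau h=h(x_i=a,\,x_j=0,\,\cdot\,)-h(x_i=0,\,x_j=a,\,\cdot\,).
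\]
This is a function on the multislice of the other $n-2$ variables, in which $k_0$ and $k_a$ are reduced by one. Terms of $h$ that involve neither $i$ nor $j$ cancel, and every other term loses a variable. So $\partial_\tau$ lowers the degree by at least one, and it annihilates constants.

A \emph{pattern} $\pi$ is a set of moves on pairwise disjoint variables such that
\[
\mu(\pi):=\Pr[\sigma_\tau(x)=1\text{ for all }\tau\in\pi]>0.
\]
Let $\partial_\pi$ be the composition of the $\partial_\tau$ over $\tau\in\pi$, and let $\sigma_\pi=\prod_{\tau\in\pi}\sigma_\tau$. When $\sigma_\pi(x)\ne0$, we write $\partial_\pi h(x)$ for the value of $\partial_\pi h$ at the restriction of $x$ to the variables outside $\pi$. From the definitions and Fact~\ref{fact:prob},
\begin{equation}\label{eq:pattern}
\E[\sigma_\pi h]=\mu(\pi)\E[\partial_\pi h],\qquad
\E|h|\ge\mu(\pi)\E|\partial_\pi h|,\qquad
\mu(\pi)\ge\prod_{(i,j,a)\in\pi}\frac{p_0p_a}{8}.
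\end{equation}

\begin{lemma}\label{lem:extend}
Let $h$ have degree at most $r\le k_0$. If $\pi$ is inclusion-maximal among the patterns with $\partial_\pi h\not\equiv0$, then $|\pi|\le r$ and $\partial_\pi h$ is a non-zero constant.
\end{lemma}
\begin{proof}
The degree bound gives $|\pi|\le r$. If $\partial_\pi h$ is not constant, then $|\pi|<r\le k_0$. The value $0$ therefore still occurs in the domain of $\partial_\pi h$, so this domain is connected by moves. Some move changes $\partial_\pi h$, contrary to maximality.
\end{proof}

The quantitative form of this argument will replace hypercontractivity.

\begin{lemma}\label{lem:norm}
Suppose that $k_0\ge d$ and $p_0\ge1/q$. If $h$ has degree at most $d$ and is determined by at most $\kappa$ variables, where $\kappa\ge1$, then $\|h\|_\infty\le2(48q\kappa/p)^d\,\E|h|$.
\end{lemma}
\begin{proof}
Start with $\pi=\emptyset$, and maintain the inequality $H:=\|\partial_\pi h\|_\infty\ge\|h\|_\infty/(6\kappa)^{|\pi|}$. Suppose that $|\partial_\pi h(x')|<H/2$ for some $x'$. Then $\partial_\pi h$ is not constant, so $|\pi|<d\le k_0$. Take $x$ with $|\partial_\pi h(x)|=H$. At most $\kappa$ exchanges, hence at most $3\kappa$ moves, make $x$ agree with $x'$ on the variables that determine $\partial_\pi h$. One of these moves changes $\partial_\pi h$ by at least $H/(6\kappa)$, and we add it to $\pi$.

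The process stops with $|\pi|\le d$ and $|\partial_\pi h|\ge H/2$ everywhere. Now \eqref{eq:pattern} gives $\E|h|\ge(p/(8q))^dH/2$.
\end{proof}

\begin{definition}
A set $V$ of literals is a \emph{cover} of $h$ if $\partial_\tau h\equiv0$ for every move $\tau$ that has no literal in $V$. A value $a\neq 0$ is \emph{full} in $V$ if $(i,a)\in V$ for all $i$. Let $J(V)$ be the set of variables $i$ such that $(i,a)\in V$ for some value $a$ that is not full.
\end{definition}

\begin{lemma}\label{lem:slide}
If $V$ is a cover of $h$ and $|J(V)|<k_0$, then $h(x)$ is determined by $x\cap V$.
\end{lemma}
\begin{proof}
Let $x\ne x'$ satisfy $x\cap V=x'\cap V$. Whenever $x_i\ne x'_i$, neither $(i,x_i)$ nor $(i,x'_i)$ belongs to $V$. Draw an arc from the value $x_i$ to the value $x'_i$ for each such $i$. Every value has equal in-degree and out-degree, so there is a simple cycle. That is, there are variables $i_1,\dots,i_l$ with distinct values under $x$ such that $x'_{i_j}=x_{i_{j+1}}$, with indices taken modulo $l$.

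If one of these values is $0$, assume that it is $x_{i_1}$. Move the value at $i_2$ to $i_1$, then the value at $i_3$ to $i_2$, and so on up to $i_l$. If none of them is $0$, choose $u\notin J(V)$ with $x_u=0$. Move the value at $i_1$ to $u$, shift as before, and finally move the value at $u$ to $i_l$. Since $x_{i_1}$ is not full, $(u,x_{i_1})\notin V$.

In both cases no move has a literal in $V$. So we have brought $x$ closer to $x'$ in Hamming distance without changing $h(x)$ or $x\cap V$. The lemma follows by induction.
\end{proof}

\begin{corollary}\label{cor:kernel}
Every cover $V$ of $f$ yields a kernel on at most $q|V|$ variables.
\end{corollary}
\begin{proof}
If $|\var(V)|<k_0$, then $\var(V)$ is a kernel by Lemma~\ref{lem:slide}. Otherwise $n\le qk_0\le q|V|$, and we take all the variables.
\end{proof}

\section{Linear kernel for CSPs above average with global cardinality constraints}\label{sec:kernel}
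Put $C_1=4d^3q(8q)^d$.

\begin{theorem}\label{thm:kernel}
There is a deterministic polynomial-time algorithm that, given $\I$, the cardinality constraint and $t\ge1$, returns either $x\in\X$ with $f(x)\ge\AVG+t$ or a kernel on at most $qC_1t/p^d$ variables.
\end{theorem}

\subsection{A greedy cover}
\begin{theorem}\label{thm:cover}
If $n\ge dq$, one can find in deterministic polynomial time a cover $V$ of $f$ and an assignment $x^*\in\X$ with $f(x^*)\ge\AVG+p^{d-1}w(V)/C_1$.
\end{theorem}
\begin{proof}
\emph{The cover.} Set $V_{d+1}=\emptyset$. For $r=d,\dots,1$, consider the patterns $\pi$ of size $r$ that have no literal in $V_{r+1}$ and satisfy $\partial_\pi f\not\equiv0$. Choose among them a maximal family $\mathcal P_r$ whose sets of literals are pairwise disjoint. Add these literals to $V_{r+1}$ to obtain $V_r$. There are $n^{O(d)}$ patterns to test, so this takes polynomial time. By maximality, or by the degree bound when $r=d+1$,
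\begin{equation}\label{eq:invariant}
\partial_\pi f\equiv0\quad\text{for every pattern $\pi$ of size $r$ with no literal in $V_r$.}
\end{equation}
In particular $V=V_1$ is a cover.

Let $w(\pi)$ be the weight of the set of literals of $\pi$. Fix $r$ such that $\mathcal P_r$ has total weight at least $w(V)/d$. Repeatedly select a heaviest remaining pattern of $\mathcal P_r$, and discard the patterns that share a variable with it. Each variable occurs in fewer than $q$ patterns of $\mathcal P_r$, so each step removes at most $2dq$ patterns. We obtain a family $\mathcal P$ of patterns on disjoint variables with
\begin{equation}\label{eq:weight}
\sum_{\pi\in\mathcal P}w(\pi)\ge\frac{w(V)}{2d^2q}.
\end{equation}
Extend each $\pi\in\mathcal P$ to an inclusion-maximal pattern $\pi^*$ with $\partial_{\pi^*}f\not\equiv0$. The extensions may overlap one another. By Lemma~\ref{lem:extend}, $|\pi^*|\le d$ and $\partial_{\pi^*}f$ is a non-zero integer constant. Some move $(i,j,a)$ of $\pi$ has $p_a\ge w(\pi)/(2d)$, so \eqref{eq:pattern} gives
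\begin{equation}\label{eq:mu}
\mu(\pi^*)\ge(8q)^{-d}p^{d-1}w(\pi)/(2d).
\end{equation}

\emph{The assignment.} Call $\pi\in\mathcal P$ \emph{active} at $x$ if $\sigma_\pi(x)\ne0$. Let $Q(x)$ consist of the assignments obtained from $x$ by applying any subset of the moves of the active patterns. The sets $Q(x)$ partition $\X$. Each is a Boolean cube whose coordinates are the signs $\sigma_\tau$ of these moves. Any $r+1$ of the moves form a pattern with no literal in $V_{r+1}$. By \eqref{eq:invariant}, $f$ therefore has degree at most $r$ on $Q(x)$. For an active $\pi$, the Fourier coefficient of the monomial $\sigma_\pi$ is then $2^{-r}\partial_\pi f(x)$.

Put $\xi_\pi(x)=\sigma_{\pi^*\setminus\pi}(x)\sign(\partial_{\pi^*}f)\in\{0,\pm1\}$. Choose $x'\in Q(x)$ uniformly subject to $\sigma_\pi(x')=\xi_\pi(x)$ for every active $\pi$ with $\xi_\pi(x)\ne0$. A product of two or more of the monomials $\sigma_\pi$ has degree greater than $r$. Hence the expectation of $f(x')$ is
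\[
\Phi(x)=\E_{Q(x)}f+2^{-r}\sum_{\pi\text{ active at }x}\xi_\pi(x)\,\partial_\pi f(x).
\]
For uniform $x$, the pattern $\pi$ is active with probability $2^r\mu(\pi)$. Conditioned on this, the other variables are uniform on the domain of $\partial_\pi f$. Applying the first identity of \eqref{eq:pattern} on that domain, and then \eqref{eq:weight} and \eqref{eq:mu}, we get
\[
\E\Phi=\AVG+\sum_{\pi\in\mathcal P}\mu(\pi^*)\,|\partial_{\pi^*}f|\ \ge\ \AVG+p^{d-1}w(V)/C_1.
\]

The average of one constraint over $Q(x)$ depends only on its own variables and those of the at most $d$ patterns of $\mathcal P$ that it meets. Thus $\Phi$ is an explicit sum of polynomially many functions of $O(d^2)$ variables, and we can find $x$ with $\Phi(x)\ge\E\Phi$. The random choice of $x'$ is independent across patterns. A second use of conditional expectations, one pattern at a time, gives $x^*$ with $f(x^*)\ge\Phi(x)$.
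\end{proof}

\subsection{Proof of Theorem~\ref{thm:kernel}}
If $n<dq$, return all the variables as the kernel. Otherwise apply Theorem~\ref{thm:cover}, and return $x^*$ if $f(x^*)\ge\AVG+t$. In the remaining case $w(V)<C_1t/p^{d-1}$. Then $|V|<C_1t/p^d$, and Corollary~\ref{cor:kernel} gives the kernel.\qed

\section{Low-degree functions that are rarely non-zero}\label{sec:sparse}
A product of fewer than $r$ compatible literals is non-zero with probability $\Omega(p^{r-1})$. We show that a function of degree $r$ whose support is much smaller than this is a sparse homogeneous polynomial in the literals. The lemma will be applied to derivatives of $f$, so in this section $k_0$ need not be the largest count.

\begin{lemma}\label{lem:sparse}
For all $r\ge1$ and $q\ge2$ there is $\epsilon>0$ with the following property. Let $\X$ be a multislice with $n\ge2qr$, with $p_0\ge1/(2q)$, and with smallest fraction $p>0$. Let $h:\X\to\mathbb Z$ have degree at most $r$ and satisfy $\Pr[h\ne0]<\epsilon p^{r-1}$. Then there are a set $U$ of literals with $w(U)\le1/(8q)$ and $|U|\le n/(8q)$, and integers $c_T$ indexed by the $r$-subsets of $U$, such that
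\[
h(x)=\sum_{T\subseteq x\cap U,\ |T|=r}c_T\qquad\text{for all }x\in\X.
\]
Moreover, every $T$ with $c_T\ne0$ equals $x\cap U$ for some $x\in\X$.
\end{lemma}
\begin{proof}
Put $\delta=1/(16q^2)$ and $\epsilon=\delta(32q)^{-r}/(2r+32)$. For each $a\ne0$, choose a maximal family $M_a$ of moves $\tau=(i,j,a)$ on disjoint variables with $\partial_\tau h\not\equiv0$. The literals of all these moves form a cover $U$ of $h$.

\emph{The cover has small weight.} We claim that $p_a|M_a|\le\delta$ for every $a\neq 0$. Otherwise take $M\subseteq M_a$ of size $\lceil\delta/p_a\rceil$, so that $\delta\le p_a|M|\le2$. For $\tau\in M$, let $B_\tau$ be the event that $\sigma_\tau(x)=1$, that $\partial_\tau h(x)\ne0$, and that at most $r+16$ variables of $M$ have value $a$.

By Lemma~\ref{lem:extend}, $\tau$ lies in a pattern $\pi$ of size at most $r$ for which $\partial_\pi h$ is a non-zero constant. By \eqref{eq:pattern}, $\mu(\pi)\ge(16q)^{-r}p_ap^{r-1}$. Condition on all moves of $\pi$ having sign $1$. By Fact~\ref{fact:prob}, the number of variables of $M$ outside $\pi$ that have value $a$ has mean at most $4p_a|M|\le8$. So this number is at most $16$ with probability at least $1/2$.

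For each such $x$, the non-zero number $\partial_\pi h(x)$ is a signed sum of values of $\partial_\tau h$. Hence applying some subset of the moves of $\pi\setminus\{\tau\}$ takes $x$ into $B_\tau$. This map is injective, because it does not change the variables outside $\pi$. Thus $\Pr[B_\tau]\ge\mu(\pi)/2$. An assignment lies in at most $r+16$ of the events $B_\tau$, so
\[
\Pr\Big[\bigcup_{\tau\in M}B_\tau\Big]\ge\frac{\delta(16q)^{-r}p^{r-1}}{2(r+16)}=2^r\epsilon p^{r-1}.
\]
View $M$ as a matching. For $x$ in this union, $z\mapsto h(x^z)$ is a non-zero function of degree at most $r$ on $\{\pm1\}^M$. It is therefore non-zero with probability at least $2^{-r}$. Since $x^z$ is uniform, we get $\Pr[h\ne0]\ge\epsilon p^{r-1}$, a contradiction.

It follows that $w(U)\le2q\delta=1/(8q)$. Since $p\ge1/n$, also $|U|\le n/(8q)$.

\emph{The expansion.} By Lemma~\ref{lem:slide}, $h(x)=H(x\cap U)$ for an integer-valued function $H$. Call $T\subseteq U$ \emph{feasible} if it is contained in some $x\in\X$. Every assignment has at least $k_0-|U|\ge|U|$ zeros outside $\var(U)$. By moving unwanted values to these variables, we see that every feasible $T$ equals $x\cap U$ for some $x$. For feasible $T$ define
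\[
c_T=\sum_{T'\subseteq T}(-1)^{|T\setminus T'|}H(T'),
\]
and put $c_T=0$ for all other $T$. M\"obius inversion gives $h(x)=\sum_{T\subseteq x\cap U}c_T$.

Let $T$ be feasible and $x\cap U=T$. Pair each literal of $T$ with its own zero of $x$ outside $\var(U)$. This defines a pattern $\pi$ of size $|T|$ with $\partial_\pi h(x)=c_T$. So $c_T=0$ if $|T|>r$. If $|T|<r$, then Fact~\ref{fact:prob} gives
\[
\Pr[x\cap U=T]\ge(1-2w(U))(p/e)^{r-1}>\epsilon p^{r-1},
\]
and so $H(T)=0$. Hence $c_T=0$ for $|T|<r$ as well.
\end{proof}

\section{Parameterized algorithm for CSPs above average with global cardinality constraints}\label{sec:alg}

\begin{theorem}\label{thm:alg}
There is a deterministic algorithm that, given $\I$, the cardinality constraint and $t\ge1$, finds $x\in\X$ with $f(x)\ge\min\{\OPT,\AVG+t\}$ in time $2^{O(t\,p^{1-d}\log(1/p))}+\poly(|\I|)$.
\end{theorem}

Instances with a bounded number of variables can be solved by exhaustive search. So throughout this section $n$ is sufficiently large in terms of $d$ and $q$.

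\subsection{Short witnesses}
\begin{theorem}\label{thm:witness}
Let $t\ge1$ and $R\ge t/p^{d-1}$. Let $V$ be a cover of $f$ with $w(V)\le R$ and $|J(V)|\le n/(4q)$. Then some $y\in\X$ satisfies $f(y)\ge\min\{\OPT,\AVG+t\}$ and $|y\cap V|=O(R)$.
\end{theorem}

The proof occupies this subsection. Write $J=J(V)$ and $s=\lceil AR\rceil$, where $A$ is sufficiently large in terms of $d$ and $q$. The constants hidden in $\Omega(\cdot)$ below do not depend on $A$. Among the assignments of value at least $\min\{\OPT,\AVG+t\}$, choose $y$ to minimize $|y\cap V|$. Assume for a contradiction that $|y\cap V|>4qs$, and define
\[
F(x)=\max\{f(x'):x'\in\X,\ |x'\cap V|\le|x\cap V|+2s\}.
\]
We shall bound $\E F$ from above and from below.

\begin{claim}\label{cl:upper}
$\E F\le\AVG+2t$.
\end{claim}
\begin{proof}
Let $g=\AVG+t-f$, so that $\E g=t$. By the choice of $y$, we have $g(x)>0$ whenever $|x\cap V|\le3s$. By Corollary~\ref{cor:kernel}, $g$ is determined by at most $qR/p$ variables. Also $1/p\le R$, because $d\ge2$. Lemma~\ref{lem:norm} therefore gives $\|g\|_\infty\le\Lambda\E|g|$ with $\Lambda=2(48q^2R^3)^d$.

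Let $\eta=\Pr[\,|x\cap V|\ge s\,]$. For large $A$, inequality \eqref{eq:tail} gives $\eta\le2^{-AR}\le1/(4\Lambda)$. Since $\E|g|\le t+2\eta\|g\|_\infty$, it follows that $\|g\|_\infty\le2\Lambda t$. Finally, $F(x)\le\AVG+t$ if $|x\cap V|<s$, and $F(x)\le\AVG+t+\|g\|_\infty$ for every $x$. Hence $\E F\le\AVG+t+2\eta\Lambda t\le\AVG+2t$.
\end{proof}

Some value $a$ occurs in at least $4s$ literals of $y\cap V$. Then $k_a\ge4s>w(V)$. A full value contributes its whole count to $w(V)$, so $a$ is not full. Fix a set $S$ of $s$ variables $i$ with $(i,a)\in y\cap V$, and note that $S\subseteq J$. The assignment $y$ has at least $k_0-|J|\ge|J|\ge s$ zeros outside $J$. Choose distinct such variables $u_i$ for $i\in S$, and put
\[
h_i=\partial_{(i,u_i,a)}f.
\]
Applying the move $(i,u_i,a)$ to $y$ decreases $|y\cap V|$, so it must decrease $f$. Thus
\begin{equation}\label{eq:profit}
h_i(y)\ge1\qquad\text{for all }i\in S.
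\end{equation}
The function $h_i$ has degree at most $d-1$. In its domain $\X_i$, each value $b$ has fraction at least $p_b/2$. Let $\epsilon$ be the constant of Lemma~\ref{lem:sparse} for $r=d-1$. Call $i\in S$ \emph{sparse} if $\Pr[h_i\ne0]<\epsilon(p/2)^{d-2}$, and \emph{dense} otherwise.

\begin{claim}\label{cl:dense}
If at least $s/2$ variables of $S$ are dense, then $\E F\ge\AVG+\Omega(sp^{d-1})$.
\end{claim}
\begin{proof}
Consider the matching $\{\{i,u_i\}:i\in S\}$ and the function $z\mapsto f(x^z)$. Its maximum is at most $F(x)$. The coordinate $z_i$ is relevant whenever $(x_i,x_{u_i})=(a,0)$ and $h_i(x)\ne0$. For dense $i$, this has probability at least $(p/q)\,\epsilon(p/2)^{d-2}$. Apply Lemma~\ref{lem:KW} and average over $x$.
\end{proof}

\begin{claim}\label{cl:sparse}
If at least $s/2$ variables of $S$ are sparse, then $\E F\ge\AVG+\Omega(sp^{d-1})$.
\end{claim}
\begin{proof}
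For each sparse $i$, apply Lemma~\ref{lem:sparse} to $h_i$ on $\X_i$. It gives a set $U_i$ of literals on variables other than $i$ and $u_i$, and integers $c_{i,T}$ indexed by the $(d-1)$-subsets of $U_i$. Measured in $\X$, the weight of $U_i$ is at most $1/(4q)$.

\emph{Step 1: if $c_{i,T}\ne0$, then $T\subseteq V$.} Suppose that $(v,b)\in T\setminus V$; in particular $b$ is not full. Take $x\in\X_i$ with $x\cap U_i=T$, so that $h_i(x)=c_{i,T}$. Since $k_0-1>|J|+|U_i|$, this assignment has a zero $v'$ outside $J\cup\var(U_i)$. The move $(v,v',b)$ has no literal in $V$. It never changes $f$, and hence it does not change $h_i$. But it leaves only $d-2$ literals of $U_i$ in $x$, so afterwards $h_i$ is $0$. This is a contradiction.

\emph{Step 2: opportunities for insertion.} Let $\mathcal T_i$ be the family of sets $T\subseteq y$ with $c_{i,T}>0$, and let $W_i=\sum_{T\in\mathcal T_i}c_{i,T}$. By \eqref{eq:profit},
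\begin{equation}\label{eq:negative}
\sum_{T\subseteq y:\ c_{i,T}<0}|c_{i,T}|<W_i.
\end{equation}
In particular $W_i>0$. For $T\in\mathcal T_i$, let $E_{i,T}$ be the following event on $x\in\X$:
\[
x_i=x_{u_i}=0,\qquad x\cap U_i=T,\qquad\text{at least $s$ variables outside $J$ have value $a$.}
\]
By Fact~\ref{fact:prob}, the event that $x_i=x_{u_i}=0$ and $T\subseteq x$ has probability $\Omega(p^{d-1})$. Condition on it. A further literal of $U_i$ is present with probability at most $2w(U_i)\le1/4$. The number of remaining variables of $J$ with value $a$ has mean at most $2p_a|J|\le k_a/4$, so it exceeds $k_a/2$ with probability at most $1/2$. If it does not exceed $k_a/2$, then at least $k_a/2-d\ge s$ variables outside $J$ have value $a$. Therefore
\begin{equation}\label{eq:ready}
\Pr[E_{i,T}]=\Omega(p^{d-1}).
\end{equation}

\emph{Step 3: the insertion process.} Fix $x\in\X$. Call a sparse variable $i$ \emph{ready} if $E_{i,T}$ holds for some $T\in\mathcal T_i$. This set $T$ is unique, and we denote it by $T_i$. Put $\lambda_i=c_{i,T_i}/(2W_i)\le1/2$. Go through the ready variables in non-decreasing order of $\lambda_i$, and \emph{insert} each $i$ independently with probability $\lambda_i$.

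To insert $i$, take a variable outside $J$ that currently has value $a$, move this value to $u_i$, and then move it on to $i$. This is always possible. There are at most $s$ insertions, so the supply of such variables does not run out, and insertions of other variables leave $i$ and $u_i$ at $0$. The first move has no literal in $V$, so it does not change $f$. The second move changes $f$ by the current value of $h_i$. The only effect on the intersection with $V$ is to add the literal $(i,a)$. Hence the final assignment has value at most $F(x)$.

Consider the second move in the insertion of $i$. By Step 1, only literals of $U_i\cap V$ affect the value of $h_i$. Those present are all the literals of $T_i$, and possibly some literals inserted earlier. All of them belong to $y$. Any other $(d-1)$-subset $T\subseteq y\cap U_i$ contains a literal outside $T_i$. That literal is absent from $x$, so it is present only if it was inserted earlier. By the order of processing, this has probability at most $\lambda_i$, independently of the coin for $i$. By \eqref{eq:negative}, the expected change in $f$, given that $i$ is inserted, is at least
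\[
c_{i,T_i}-\lambda_iW_i=c_{i,T_i}/2.
\]
The expected contribution of $i$ is thus at least $c_{i,T_i}^2/(4W_i)$. This is at least $c_{i,T_i}/(4W_i)$, because $c_{i,T_i}$ is a positive integer. Averaging over $x$ and using \eqref{eq:ready}, we obtain
\[
\E F-\AVG\ \ge\ \sum_{i\text{ sparse}}\ \sum_{T\in\mathcal T_i}\Pr[E_{i,T}]\,\frac{c_{i,T}}{4W_i}\ =\ \Omega(sp^{d-1}).\qedhere
\]
\end{proof}

One of Claims~\ref{cl:dense} and~\ref{cl:sparse} applies, and $sp^{d-1}\ge At$. For large $A$ this contradicts Claim~\ref{cl:upper}. Hence $|y\cap V|\le4q\lceil AR\rceil$, which proves Theorem~\ref{thm:witness}.\qed

\subsection{Proof of Theorem~\ref{thm:alg}}
Apply Theorem~\ref{thm:cover} to get a cover $V_0$ and an assignment $x^*$. If $f(x^*)\ge\AVG+t$, return $x^*$. Otherwise $w(V_0)<C_1t/p^{d-1}$.

For each value $a$ that occurs in more than $n/(4q^2)$ literals of $V_0$, add all the literals $(i,a)$. The resulting set $V$ is a cover with
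\[
|J(V)|\le n/(4q)\qquad\text{and}\qquad w(V)\le4q^2w(V_0)\le R:=4q^2C_1t/p^{d-1}.
\]
Let $L=O(R)$ be the bound of Theorem~\ref{thm:witness}. For each $T\subseteq V$ with $|T|\le L$, look for an assignment $x\in\X$ with $x\cap V=T$. This condition gives each variable a list of allowed values, so finding $x$ is a bipartite matching problem. Return the best assignment found.

By Lemma~\ref{lem:slide}, $f(x)$ depends only on $T$. By Theorem~\ref{thm:witness}, the returned assignment therefore has value at least $\min\{\OPT,\AVG+t\}$. Since $p|V|\le R$, the number of sets tried is at most
\[
\sum_{T\subseteq V}p^{|T|-L}=p^{-L}(1+p)^{|V|}\le p^{-L}e^R=2^{O(R\log(1/p))}.
\]
Each set costs polynomial time. The inequality $\alpha\beta\le\alpha^2+\beta^2$ turns this product into the stated sum.\qed

\section{Lower bounds}\label{sec:lower}
We use the following consequence of ETH, due to Impagliazzo, Paturi and Zane \cite{IPZ}. There is $\gamma>0$ such that $3$-colorability of graphs with $N$ vertices and edges in total cannot be decided in time $O(2^{\gamma N})$. All instances constructed below are unweighted.

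\begin{theorem}\label{thm:lower}
Let $d\ge2$. In the first two statements, fix any positive rational fractions $p_0,\dots,p_{q-1}$ with sum $1$ and minimum $p$, and consider only instances with these fractions.
\begin{enumerate}
\item For every integer $t\ge1$ there is a $d$-ary instance with $\OPT<\AVG+t$ in which every kernel has at least $d(t/p^d-1)$ variables.
\item Under ETH, no algorithm decides whether $\OPT\ge\AVG+t$ in time $2^{c\,t\,p^{1-d}\log(1/p)}\poly(|\I|)$, where $c>0$ is an absolute constant.
\item If $p$ is part of the input, the Boolean problem with $t=1$ is NP-hard. Under ETH it cannot be solved in time $2^{o(p^{1-d}\log(1/p))}\poly(|\I|)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a value whose fraction is $p$, and let $\zeta_i\in\{0,1\}$ indicate that variable $i$ takes this value. Our constraints depend only on $\zeta$. A product of $d$ distinct indicators has mean at most $p^d$.

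\emph{Part 1.} Take $M=\lceil t/p^d\rceil-1$ disjoint blocks of $d$ variables, and let $n\ge2dM$ be large. Each block has one constraint, which says that the product of its indicators is $0$. Then $\OPT-\AVG\le Mp^d<t$. If $i$ lies in a block and $j$ lies in no block, then exchanging $x_i$ and $x_j$ changes $f$ at some valid assignment. So a kernel contains either all $dM$ variables of the blocks or all the other variables.

\emph{The reduction.} Let $G$ be a graph with $N$ vertices and edges in total. We start from the standard grouping reduction to independent set (see \cite[Chapter 14]{Cygan}). Put $b=\max\{1,\lfloor\log_{27}(1/p)\rfloor\}$ and $B=\lceil N/b\rceil$. Split the vertices of $G$ into $B$ groups of size at most $b$, some of which may be empty. The graph $H$ has one vertex for each proper $3$-coloring of each group. Two of its vertices are adjacent if they color the same group, or if together they make an edge of $G$ monochromatic. Thus $H$ has at most $3^bB\le(1+1/p)B$ vertices, and
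\[
|E(H)|\le(B+N)9^b\le(1+b)9^bB\le27^bB\le27B/p.
\]
Add $r\ge B$ isolated vertices to $H$. Now $H$ has an independent set of size $B+r$ if and only if $G$ is $3$-colorable.

Set $k=B+r+d-1$ and $n=k/p$, where $r$ will be chosen so that every $p_an$ is an integer. We have $n\ge B/p+2r+d-1\ge|V(H)|+d-1$. The $n$ variables consist of $d-1$ switches $1,\dots,d-1$, the vertices of $H$, and a set $W$ of padding variables. Consider
\[
\Psi=\zeta_1\cdots\zeta_{d-1}\Big(1-\sum_{v\in W}\zeta_v\Big)-\zeta_1\cdots\zeta_{d-2}\sum_{uv\in E(H)}\zeta_u\zeta_v.
\]
Up to an additive integer, $\Psi$ is the objective of an instance with one conjunction of arity $d-1$ and $|W|+|E(H)|$ negated conjunctions of arity $d$.

We have $\Psi\ge1$ exactly when the $k$ variables with $\zeta=1$ are the switches together with an independent set of $H$. Hence $\max\Psi\ge1$ if and only if $G$ is $3$-colorable. If $\E\Psi>0$, then $G$ is $3$-colorable and we are done. Otherwise set $t=\lfloor1-\E\Psi\rfloor\ge1$. Then $\E\Psi+t\in(0,1]$, so $\OPT\ge\AVG+t$ if and only if $G$ is $3$-colorable. Moreover,
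\begin{equation}\label{eq:gap}
t-1\le-\E\Psi\le p^d\big(n+|E(H)|\big)\le p^{d-1}(28B+r+d).
\end{equation}

\emph{Part 2.} Let $\nu$ be a common denominator of the fractions. Choose $r\in[B,B+\nu)$ so that the integer $p\nu$ divides $k$; then $\nu$ divides $n$. Since $\log(1/p)\le10b$, inequality \eqref{eq:gap} gives
\[
t\,p^{1-d}\log(1/p)\le290N+O_{d,\nu}(1).
\]
An algorithm with $c=\gamma/300$ would therefore contradict ETH.

\emph{Part 3.} Take $q=2$, $r=B$ and $p=1/\ell$. Here $\ell\ge2$ is the least integer with $\ell^{d-1}>29B+d$, where $B$ is computed from $p=1/\ell$. Then $\ell=O(N)$, so the reduction takes polynomial time, and \eqref{eq:gap} forces $t=1$. This proves NP-hardness. Finally, $\ell$ tends to infinity with $N$, and its minimality gives $\ell^{d-1}\log\ell=O(N)$. An algorithm with the stated running time would thus decide $3$-colorability in time $2^{o(N)}$.
\end{proof}

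\end{document}
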